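\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tree}{\mathbb T_n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal R}

\title{Acyclic exchange matrices and arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Speyer and Thomas characterized the sets of $c$-vectors of an acyclic, skew-symmetrizable integer matrix by factorizations of a Coxeter element. We determine exactly which real sign-skew-symmetric matrices obey their criterion. They are the acyclic ones in which every product $|b_{ij}b_{ji}|$ equals $4\cos^2(\pi/m)$ for an integer $m\ge2$ or is at least $4$. Thus integrality and symmetrizability can both be dropped, and every Coxeter group of finite rank occurs. The same condition classifies the sign-coherent real acyclic matrices. We also use the criterion to show that mutation-acyclicity of integer matrices is decidable in every rank. For quivers this was known in rank at most four.
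\end{abstract}

\section{Introduction}

Let $B^0=(b_{ij})$ be a real $n\times n$ matrix which is \emph{sign-skew-symmetric}: $\operatorname{sign}b_{ij}=-\operatorname{sign}b_{ji}$ for all $i,j$. We call it \emph{acyclic} if, after reindexing, $b_{ij}\ge0$ for $i<j$. Mutation at $k$ replaces a matrix $(x_{ij})$ by the matrix with entries
\begin{equation}\label{mut}
x'_{ij}=\begin{cases}-x_{ij}&\text{if }k\in\{i,j\},\\
x_{ij}+[x_{ik}]_+[x_{kj}]_+-[-x_{ik}]_+[-x_{kj}]_+&\text{otherwise,}\end{cases}
\end{equation}
where $[x]_+=\max(x,0)$.

Place an identity matrix below $B^0$ and mutate in all possible ways. This attaches a $2n\times n$ matrix to each vertex $v$ of the $n$-regular tree $\Tree$. Its top half is denoted $B^v$. The columns $c^v_1,\dots,c^v_n$ of its bottom half are the \emph{$c$-vectors}, and $C^v$ is the set of these columns. A nonzero vector is \emph{positive} if its coordinates are all $\ge0$, and \emph{negative} if they are all $\le0$. We call $B^0$ \emph{sign-coherent} if every $c$-vector is positive or negative.

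For acyclic, skew-symmetrizable integer matrices, Speyer and Thomas \cite[Theorem 1.4]{ST} gave a criterion for a set of vectors to be one of the $C^v$. In this paper we find the exact range in which their criterion holds. We then use it to decide which matrices occur as a top half $B^v$ when $B^0$ is an acyclic integer matrix.

\subsection{The characterization of $c$-vectors}

Let $A=(a_{ij})$ have entries $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ for $i\neq j$. Let $V$ and $V^\vee$ be two copies of $\RR^n$, with standard bases $\alpha_i$ and $\alpha_i^\vee$, paired by $(\alpha_i^\vee,\alpha_j)=a_{ij}$. Let $W$ be the group generated by the maps $s_i$ which act on $V$ and $V^\vee$ by
\[
s_iz=z-(\alpha_i^\vee,z)\alpha_i,\qquad s_i\xi=\xi-(\xi,\alpha_i)\alpha_i^\vee .
\]
It preserves the pairing. Put $c=s_1\cdots s_n$. A \emph{root} is a vector $\beta=w\alpha_i$ with $w\in W$. It comes with a \emph{coroot} $\beta^\vee=w\alpha_i^\vee$ and a \emph{reflection} $t_\beta=ws_iw^{-1}$.

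We call a set of $n$ roots \emph{noncrossing} if it can be listed as $\beta_1,\dots,\beta_n$ so that:
\begin{enumerate}
\item[(N1)] $t_{\beta_1}\cdots t_{\beta_n}=c$.
\item[(N2)] Each $\beta_i$ is positive or negative, and the positive ones come first.
\item[(N3)] If $i\ne j$ and $\beta_i,\beta_j$ have the same sign, then $(\beta_i^\vee,\beta_j)\le0$.
\end{enumerate}
Such a listing is an \emph{admissible order}. These are the conditions of \cite{ST}.

We say that $B^0$ is of \emph{Coxeter type} if, for all $i\ne j$, either
\[
|b_{ij}b_{ji}|=4\cos^2(\pi/m_{ij})\ \text{ for an integer }m_{ij}\ge2,\qquad\text{or}\qquad |b_{ij}b_{ji}|\ge4.
\]
In the second case we put $m_{ij}=\infty$. Every sign-skew-symmetric integer matrix is of Coxeter type. For real matrices, distinct positive roots can be proportional. We therefore say that two sets agree \emph{up to scaling} if their elements span the same rays.

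\begin{theorem}\label{main}
For a real sign-skew-symmetric matrix $B^0$, the following are equivalent.
\begin{enumerate}
\item[(a)] Up to scaling, the sets $C^v$ for $v\in\Tree$ are exactly the noncrossing sets.
\item[(b)] $B^0$ is of Coxeter type, and $b_{ij}\ge0$ for $i<j$.
\end{enumerate}
In this case the $c$-vectors are roots, and $B^v$ is the sign-skew-symmetric matrix with entries $\omega((c_i^v)^\vee,c_j^v)$, where $\omega$ is the bilinear form with $\omega(\alpha_i^\vee,\alpha_j)=b_{ij}$. If $B^0$ is moreover integral or skew-symmetric, then (a) holds without scaling.
\end{theorem}

The proof shows that the combinatorics is governed by the Coxeter group and the element $c$.

\begin{corollary}\label{rigid}
Under condition (b), the following depend only on the numbers $m_{ij}$: the signs of the vectors $c^v_i$, the signs of the entries of each $B^v$, and the set of pairs $v,v'$ for which $C^v$ and $C^{v'}$ agree up to scaling.
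\end{corollary}

\subsection{Sign-coherence}

Sign-coherence is known for skew-symmetric integer matrices \cite{DWZ} and for skew-symmetrizable ones \cite{GHKK}. For acyclic sign-skew-symmetric integer matrices, Huang and Li \cite{HL} proved that mutation preserves sign-skew-symmetry. Sign-coherence is known in that setting too; see \cite{AL,Liu}.

For real matrices sign-coherence can fail, and Akagi and Chen \cite{AC1} ask when it holds. They treat rank two, finite type, and diagonal rescalings of skew-symmetrizable integer matrices; see also \cite{DT,AY}. In \cite{AC2} they treat the skew-symmetrizable matrices of rank three which cannot be mutated to acyclic ones. They also conjecture that sign-coherence passes from a matrix to its whole mutation class. We answer the question and prove this conjecture for acyclic matrices.

\begin{theorem}\label{coherent}
For an acyclic real sign-skew-symmetric matrix $B^0$, the following are equivalent.
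\begin{enumerate}
\item[(a)] $B^0$ is of Coxeter type.
\item[(b)] $B^0$ is sign-coherent.
\item[(c)] Every matrix obtained from $B^0$ by mutations is sign-skew-symmetric and sign-coherent.
\end{enumerate}
\end{theorem}

\subsection{Initial matrices which are not acyclic}

By Theorem~\ref{main}, the criterion is false for every initial matrix which is not acyclic. To use it for such a matrix, one must first find an acyclic matrix in its mutation class, if there is one. We call two matrices \emph{mutation equivalent} if they are related by mutations and a reindexing. A matrix is \emph{mutation-acyclic} if it is mutation equivalent to an acyclic sign-skew-symmetric matrix.

\begin{theorem}\label{decide}
There is an algorithm which, given a square integer matrix $B$ of any size, computes the finite set of acyclic sign-skew-symmetric matrices mutation equivalent to $B$. In particular, mutation-acyclicity is decidable, and so is mutation equivalence of two integer matrices of which one is mutation-acyclic.
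\end{theorem}

For quivers on three vertices, mutation-acyclicity was decided in \cite{ABBS,BBH}. Armstrong-Williams, Hirst, Jackson and Lee \cite{AHJL} recently settled the case of four vertices by a computer-assisted argument. The general case is Problem~1 of their paper.

\begin{corollary}\label{anyseed}
Given a mutation-acyclic skew-symmetrizable integer matrix $B$, one can decide whether $n$ given integer vectors form a set of $c$-vectors for the initial matrix $B$.
\end{corollary}

We do not estimate the running time of these algorithms, and we do not decide mutation equivalence of matrices which are not mutation-acyclic.

\subsection{Relation to earlier methods and notation}

We use the theorem of Speyer and Thomas for quivers as an input, and reach other Coxeter groups by unfolding. Unfoldings of Coxeter groups go back to Lusztig and M\"uhlherr \cite{Lus,Muh}; see \cite{EH} for their relation to fusion rings. Duffield and Tumarkin \cite{DT} applied weighted unfoldings and Chebyshev polynomials to $c$-vectors in finite type. Wegener \cite{Weg} used essentially the unfolding of Example~\ref{paths} to transfer results on factorizations of Coxeter elements from quivers to all Coxeter groups. Our task is to show that unfolding is compatible with all mutations, and that every noncrossing set is reached. The descent used for the second point is a numerical version of the arguments with Bongartz complements in \cite{Ri1,Hub}.

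In Section~\ref{algsec}, the trace bound is due, for quivers, to Neville \cite{Nev}. The eigenvectors used there were studied in \cite{PT,Ri2}. The idea of confining a search to a neighbourhood of the axis of a group element appears in Krammer's work on the conjugacy problem \cite{Kra}.

Our form $E$ is the usual Euler form, which is the transpose of the form called $E$ in \cite{ST}.

\section{Background on roots and quivers}

Throughout this section, $B^0$ is of Coxeter type and $b_{ij}\ge0$ for $i<j$. When $A$ is symmetric, we identify $V^\vee$ with $V$ and $\beta^\vee$ with $\beta$. The \emph{height} of a vector is the sum of its coordinates.

\subsection{Roots}

We use the following facts from \cite[Sections 4.1--4.2]{BB}, where $A$ is not assumed symmetric. The group $W$ is the Coxeter group with Coxeter matrix $(m_{ij})$, and it acts faithfully on each of $V$ and $V^\vee$. The vectors $w\alpha_i$ and $w\alpha_i^\vee$ are positive if $\ell(ws_i)>\ell(w)$, and negative otherwise. Consequently, if $w=s_{i_1}\cdots s_{i_l}$ is reduced, then the positive roots made negative by $w^{-1}$ are, up to scaling, the roots $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$.

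\begin{lemma}\label{rays}
\begin{enumerate}
\item[(1)] A root determines its coroot and its reflection. Two roots are proportional if and only if they have the same reflection, and $\gamma=r\beta$ implies $\gamma^\vee=r^{-1}\beta^\vee$. Hence the set of rays spanned by roots, with their signs, their reflections and the action of $W$, depends only on $(m_{ij})$.
\item[(2)] The numbers $(\beta^\vee,\gamma)$ and $(\gamma^\vee,\beta)$ have the same sign, which depends only on $(m_{ij})$ and the two rays.
\item[(3)] If $A$ is integral or symmetric, each ray contains at most one root.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to compare $w\alpha_i$ with $\alpha_j$. If $ws_iw^{-1}=s_j$, then comparing $(-1)$-eigenspaces gives $w\alpha_i=r\alpha_j$ and $w\alpha_i^\vee=r'\alpha_j^\vee$, and the pairing gives $rr'=1$. Conversely, let $w\alpha_i=r\alpha_j$. Replacing $w$ by $ws_i$ if necessary, assume $r>0$. Then $\ell(ws_i)=\ell(s_jw)=\ell(w)+1>\ell(s_jws_i)$, and the exchange condition gives $s_jw=ws_i$. Thus the ray of $w\alpha_i$ is recorded by $ws_iw^{-1}$ and the sign of $\ell(ws_i)-\ell(w)$.

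(2) We may assume that $\gamma=\alpha_i$ and that $\beta$ is positive and not proportional to $\alpha_i$. Consider $t_\beta\alpha_i=\alpha_i-(\beta^\vee,\alpha_i)\beta$. The number $(\beta^\vee,\alpha_i)$ is positive exactly when this root is negative, and is zero exactly when this root lies on the ray of $\alpha_i$. By (1), these are conditions on the Coxeter system. Applied to $t_\beta\alpha_i^\vee=\alpha_i^\vee-(\alpha_i^\vee,\beta)\beta^\vee$, the same conditions give the sign of $(\alpha_i^\vee,\beta)$.

(3) In the integral case roots are primitive integer vectors. In the symmetric case they satisfy $(\beta,\beta)=2$.
\end{proof}

\begin{lemma}\label{dihedral}
Suppose $A$ is symmetric. Let $\beta_0,\beta_1$ be linearly independent roots, put $a=(\beta_0,\beta_1)$, and define $\beta_k$ for $k\in\ZZ$ by $\beta_{k-1}+\beta_{k+1}=a\beta_k$. Then the $\beta_k$ are roots, with $(\beta_k,\beta_{k+1})=a$ and $\beta_{k\pm1}=-t_{\beta_k}\beta_{k\mp1}$. They do not all have the same sign.
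\end{lemma}

\begin{proof}
The first assertions follow by induction. We have $t_{\beta_0}\beta_k=-\beta_{-k}$, because both sides obey the recurrence and agree for $k=0,1$. Suppose all $\beta_k$ have the same sign. Then $t_{\beta_0}$ changes the sign of each of them, so only finitely many are distinct and the sequence is periodic. Summing the recurrence over a period gives $a=2$. But then $\beta_k=\beta_0+k(\beta_1-\beta_0)$, which is not periodic.
\end{proof}

\subsection{Euler forms and mutation}

Write $B^0=R-L$, where $R$ is strictly upper triangular and $L$ is strictly lower triangular. Both are nonnegative. Put $E=I-R$ and $F=I-L$, and regard these also as bilinear forms on $V^\vee\times V$. Then $A=E+F$ and $\omega=F-E$.

A sequence of roots $\beta_1,\dots,\beta_r$ is \emph{triangular} if the matrix $(E(\beta_i^\vee,\beta_j))$ is upper unitriangular and the matrix $(F(\beta_i^\vee,\beta_j))$ is lower unitriangular. In that case the roots are linearly independent, as are their coroots, and
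\begin{equation}\label{omega}
\omega(\beta_i^\vee,\beta_j)=-(\beta_i^\vee,\beta_j),\qquad
\omega(\beta_j^\vee,\beta_i)=(\beta_j^\vee,\beta_i)\qquad(i<j).
\end{equation}
A \emph{Hurwitz move} replaces two consecutive terms $(\beta,\gamma)$ by $(t_\beta\gamma,\beta)$ or by $(\gamma,t_\gamma\beta)$. The formula $c=-E^{-1}F$ below is classical; see \cite{How}.

\begin{lemma}\label{triangular}
\begin{enumerate}
\item[(1)] We have $c=-E^{-1}F$ on $V$. A sequence of $n$ roots is triangular if and only if it satisfies (N1).
\item[(2)] If $\beta_1,\dots,\beta_r$ is triangular, then $\delta_k=t_{\beta_1}\cdots t_{\beta_{k-1}}\beta_k$ is the unique vector in its span with $E(\beta_k^\vee,\delta_k)=1$ and $E(\beta_j^\vee,\delta_k)=0$ for $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that Hurwitz moves preserve triangularity. Let $(\beta,\gamma)$ be triangular and $\gamma'=t_\beta\gamma$. Then
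\[
\gamma'=\gamma-E(\beta^\vee,\gamma)\beta,\qquad \gamma'^\vee=\gamma^\vee-F(\gamma^\vee,\beta)\beta^\vee .
\]
So $E(\beta^\vee,\gamma')=F(\gamma'^\vee,\beta)=0$ and $E(\gamma'^\vee,\gamma')=F(\gamma'^\vee,\gamma')=1$. The conditions involving other terms follow by linearity. The other move is symmetric.

(1) Let $\beta_1,\dots,\beta_n$ be triangular, and apply $t_{\beta_n},\dots,t_{\beta_1}$ in turn to $z=\sum z_i\beta_i$. The result $z'=\sum z_i'\beta_i$ satisfies
\[
z_i'=-z_i-\sum_{j<i}(\beta_i^\vee,\beta_j)z_j-\sum_{j>i}(\beta_i^\vee,\beta_j)z'_j .
\]
This says that $E(\beta_i^\vee,z')=-F(\beta_i^\vee,z)$ for all $i$. So the product of the reflections is $-E^{-1}F$. Taking $\beta_i=\alpha_i$ shows that this is $c$.

Conversely, in any Coxeter group the Hurwitz action is transitive on the factorizations of $c$ into $n$ reflections \cite[Theorem 1.4]{IS}. By Lemma~\ref{rays}(1), a sequence satisfying (N1) is therefore obtained from $\alpha_1,\dots,\alpha_n$ by Hurwitz moves and by replacing roots with proportional roots. Both operations preserve triangularity.

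(2) Hurwitz moves show that $\delta_k,\beta_1,\dots,\beta_{k-1},\beta_{k+1},\dots,\beta_r$ is triangular. Also $\delta_k-\beta_k$ is in the span of $\beta_1,\dots,\beta_{k-1}$. This gives the stated values. Uniqueness holds because a unitriangular matrix is invertible.
\end{proof}

The \emph{extended matrix} of an indexed family of $n$ roots $(\beta_i)$ has top half $(\omega(\beta_i^\vee,\beta_j))$ and bottom columns $\beta_j$. Suppose the family is noncrossing, and fix an admissible order, which need not be the order of the indices. By \eqref{omega} and Lemma~\ref{rays}(2), the top half is sign-skew-symmetric. The next rule is the reflection condition of \cite{RS} in our setting.

\begin{lemma}\label{rule}
Mutation at $k$ turns the extended matrix of a noncrossing family $(\beta_i)$ into the extended matrix of the following family $(\beta_i')$. We have $\beta'_k=-\beta_k$. For $j\neq k$, we have $\beta_j'=t_{\beta_k}\beta_j$ if $(\beta_k^\vee,\beta_j)<0$ and either
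\begin{itemize}
\item $\beta_k$ is positive and comes before $\beta_j$, or
\item $\beta_k$ is negative and comes after $\beta_j$.
\end{itemize}
Otherwise $\beta_j'=\beta_j$.
\end{lemma}

\begin{proof}
Let $\eps$ be the sign of $\beta_k$ and put $x_{ij}=\omega(\beta_i^\vee,\beta_j)$. By \eqref{omega}, (N2) and (N3), the root $\beta_j$ is reflected exactly when $\eps x_{kj}>0$. In that case $\eps x_{kj}=-(\beta_k^\vee,\beta_j)$ and $\eps x_{jk}=(\beta_j^\vee,\beta_k)$. So for all $j\ne k$,
\begin{equation}\label{linear}
\beta_j'=\beta_j+[\eps x_{kj}]_+\beta_k,\qquad
\beta_j'^\vee=\beta_j^\vee+[-\eps x_{jk}]_+\beta_k^\vee .
\end{equation}
The first formula is \eqref{mut} for the bottom half. Since $x_{kk}=0$, row and column $k$ of the top half change sign. Its other entries become $x_{ij}+[-\eps x_{ik}]_+x_{kj}+x_{ik}[\eps x_{kj}]_+$, which agrees with \eqref{mut} for either value of $\eps$.
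\end{proof}

\begin{example}
The matrix
\[
B^0=\begin{pmatrix}0&1&1\\-1&0&1\\-2&-1&0\end{pmatrix}
\]
is not skew-symmetrizable. Here $m_{12}=m_{23}=3$ and $m_{13}=4$, and no skew-symmetrizable integer matrix has these labels. Mutating at $2$ and then at $1$ gives the following sets of $c$-vectors, written in admissible order:
\[
(\alpha_1,\ \alpha_2+\alpha_3,\ -\alpha_2),\qquad(2\alpha_1+\alpha_2+\alpha_3,\ -\alpha_1,\ -\alpha_2).
\]
They correspond to the factorizations $c=s_1\cdot s_2s_3s_2\cdot s_2=s_1s_2s_3s_2s_1\cdot s_1\cdot s_2$.
\end{example}

\subsection{Some needed results on quivers}\label{needed}

Suppose that $B^0$ is also integral and skew-symmetric, and consider complex representations of the quiver with $b_{ij}$ arrows $i\to j$ for $i<j$. On dimension vectors, $E$ computes $\dim\Hom-\dim\Ext^1$. A representation $X$ is \emph{exceptional} if it is indecomposable and $\Ext^1(X,X)=0$. It is then determined by its dimension vector. We use four known results.

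\begin{enumerate}
\item[(Q1)] The sets $C^v$ are exactly the noncrossing sets \cite[Theorem 1.4]{ST}. By Lemma~\ref{rule}, the matrix at $v$ is then the extended matrix of $(c_i^v)$.
\item[(Q2)] Positive roots $\beta_1,\dots,\beta_n$ satisfying (N1) are the dimension vectors of exceptional representations $X_i$ with $\Hom(X_j,X_i)=\Ext^1(X_j,X_i)=0$ for $i<j$ \cite{IS}.
\item[(Q3)] If $X,Y$ are indecomposable and $\Ext^1(Y,X)=0$, then every nonzero map $X\to Y$ is injective or surjective \cite[Lemma 4.1]{HR}.
\item[(Q4)] Every skew-symmetric integer matrix, acyclic or not, is sign-coherent \cite{DWZ}.
\end{enumerate}

\section{Noncrossing sets are closed under mutation}

In this section and the next, $B^0$ is the \emph{standard matrix} of a Coxeter matrix $(m_{ij})$. By this we mean the skew-symmetric matrix with $b_{ij}=2\cos(\pi/m_{ij})$ for $i<j$, where $\pi/\infty=0$.

\subsection{Unfoldings}

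An \emph{unfolding} of $B^0$ consists of a finite nonempty set $\Lambda$, a vector $d\in\RR_{>0}^\Lambda$, and nonnegative integer $\Lambda\times\Lambda$ matrices $N_{ij}$, for $i<j$, such that
\[
N_{ij}d=N_{ij}^Td=b_{ij}d .
\]

\begin{example}\label{paths}
Unfoldings always exist. Let $\Lambda$ be the product of the sets $\{1,\dots,m_{ij}-1\}$ over the pairs $i<j$ with $m_{ij}<\infty$, and let $d_\lambda=\prod\sin(\lambda_{ij}\pi/m_{ij})$. If $m_{ij}<\infty$, let $N_{ij}$ act as the adjacency matrix of a path in the coordinate $ij$, and as the identity in the others. If $m_{ij}=\infty$, let $N_{ij}=2I$.
\end{example}

Fix any unfolding. Let $Q$ be the acyclic quiver on $\{1,\dots,n\}\times\Lambda$, ordered lexicographically, with $N_{ij}(\lambda,\nu)$ arrows $(i,\lambda)\to(j,\nu)$. Let $\widehat V$ and $\widehat W$ be its vector space and Coxeter group. We write $E$, $\omega$ and $(\ ,\ )$ for the forms on $\widehat V$ as well.

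Let $\hat s_i$ be the product of the commuting reflections $s_{i\lambda}$, $\lambda\in\Lambda$. If $m_{ij}<\infty$, each component of the graph on $\{i,j\}\times\Lambda$ has a strictly positive eigenvector with eigenvalue $2\cos(\pi/m_{ij})$. It is therefore a simply laced Dynkin diagram with Coxeter number $m_{ij}$ \cite[Section 1.4]{GHJ}. As $\hat s_i\hat s_j$ is a product of Coxeter elements of these components, $(\hat s_i\hat s_j)^{m_{ij}}=1$. We obtain a homomorphism $w\mapsto\hat w$ from $W$ to $\widehat W$, and $\hat c$ is the Coxeter element of $Q$.

A \emph{lift} of a root $\beta$ is a family $\beta_\lambda=\hat w\alpha_{i\lambda}$, $\lambda\in\Lambda$, where $\beta=w\alpha_i$. Its members are pairwise orthogonal roots, and the product of their reflections is $\hat t_\beta$. If $(\beta_\lambda)$ lifts $\beta$, then $(\hat u\beta_\lambda)$ lifts $u\beta$ for $u\in W$, and $(-\beta_\lambda)$ lifts $-\beta$. If a sequence satisfies (N1) and we replace each term by a lift, listed in any order, we get a sequence satisfying (N1) for $Q$.

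Define $p:\widehat V\to V$ by $p(\alpha_{i\lambda})=d_\lambda\alpha_i$.

\begin{lemma}\label{weights}
Let $(\beta_\lambda)$ and $(\gamma_\nu)$ lift $\beta$ and $\gamma$. Then $p(\beta_\lambda)=d_\lambda\beta$, so $\beta_\lambda$ has the sign of $\beta$. Moreover,
\begin{equation}\label{sums}
\sum_\nu d_\nu E(\beta_\lambda,\gamma_\nu)=d_\lambda E(\beta,\gamma),\qquad
\sum_\lambda d_\lambda E(\beta_\lambda,\gamma_\nu)=d_\nu E(\beta,\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Define $\iota:V\to\widehat V$ by $\iota(\alpha_i)=\sum_\lambda d_\lambda\alpha_{i\lambda}$. The definition of an unfolding gives $E(x,\iota z)=E(px,z)$ and $E(\iota z,x)=E(z,px)$. Hence
\[
p(\hat s_ix)=px-(\iota\alpha_i,x)\alpha_i=s_i(px),\qquad
\hat s_i(\iota z)=\iota z-\sum_\lambda(p\alpha_{i\lambda},z)\alpha_{i\lambda}=\iota(s_iz).
\]
Thus $p(\beta_\lambda)=d_\lambda\beta$ and $\iota\beta=\sum d_\lambda\beta_\lambda$, and likewise for $\gamma$. Now \eqref{sums} follows from the two identities relating $p$ and $\iota$.
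\end{proof}

\subsection{Lifting mutations}

The main point is that there is no cancellation in \eqref{sums} when $\beta$ and $\gamma$ belong to one factorization of $c$.

\begin{lemma}\label{uniform}
Let $\beta$ precede $\gamma$ in a sequence of $n$ roots satisfying (N1), and choose lifts. If $(\beta,\gamma)\le0$, then $(\beta_\lambda,\gamma_\nu)\le0$ for all $\lambda,\nu$. If $(\beta,\gamma)\ge0$, then $(\beta_\lambda,\gamma_\nu)\ge0$ for all $\lambda,\nu$.
\end{lemma}

\begin{proof}
Changing signs, we may assume that $\beta$ and $\gamma$ are positive. By triangularity, $(\beta,\gamma)=E(\beta,\gamma)$ and $(\beta_\lambda,\gamma_\nu)=E(\beta_\lambda,\gamma_\nu)$.

Suppose first that $(\beta,\gamma)\le0$. By (Q2), the $\beta_\lambda$ and $\gamma_\nu$ are dimension vectors of exceptional representations $X_\lambda$ and $Y_\nu$, with $\Ext^1(Y_\nu,X_\lambda)=0$. Since a lift may be listed in any order, there are no extensions among the $X_\lambda$, and none among the $Y_\nu$.

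Suppose there is a nonzero map $X_\lambda\to Y_\nu$. By (Q3) it is injective or surjective. If it is injective, then $\Ext^1(Y_\nu,Y_\kappa)$ surjects onto $\Ext^1(X_\lambda,Y_\kappa)$ for every $\kappa$, because $\Ext^2$ vanishes. So $E(\beta_\lambda,\gamma_\kappa)\ge0$ for all $\kappa$, strictly for $\kappa=\nu$. If it is surjective, then $\Ext^1(X_\kappa,X_\lambda)$ surjects onto $\Ext^1(X_\kappa,Y_\nu)$. So $E(\beta_\kappa,\gamma_\nu)\ge0$ for all $\kappa$, strictly for $\kappa=\lambda$. In both cases \eqref{sums} gives $(\beta,\gamma)>0$, a contradiction. Hence all $\Hom(X_\lambda,Y_\nu)$ vanish, and $(\beta_\lambda,\gamma_\nu)\le0$. If $(\beta,\gamma)=0$, then \eqref{sums} forces all these numbers to be zero.

Now suppose $a=(\beta,\gamma)>0$. Using Hurwitz moves which change only the terms between $\beta$ and $\gamma$, make these two adjacent. Form the sequence of Lemma~\ref{dihedral} with $\beta_0=\beta$ and $\beta_1=\gamma$. Since $t_{\beta_k}t_{\beta_{k+1}}=t_\beta t_\gamma$, each pair $(\beta_k,\beta_{k+1})$ occurs in a sequence satisfying (N1).

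Starting from the given lifts, lift all the $\beta_k$ by $\beta_{k\pm1,\lambda}=-\hat t_{\beta_k}\beta_{k\mp1,\lambda}$. As $\hat t_{\beta_k}$ negates each $\beta_{k,\nu}$, we have $(\beta_{k,\nu},\beta_{k+1,\lambda})=(\beta_{k-1,\lambda},\beta_{k,\nu})$. So the set of pairings between the lifts of $\beta_k$ and $\beta_{k+1}$ is independent of $k$. Choose $k$ so that $\beta_k$ and $\beta_{k+1}$ have opposite signs. Negating the negative one gives two positive roots with pairing $-a$. The first case now shows that all $(\beta_\lambda,\gamma_\nu)$ are $\ge0$.
\end{proof}

\begin{proposition}\label{closed}
Let $(\beta_i)$ be a noncrossing family, with lifts $(\beta_{i\lambda})$, and let $(\beta_i')$ be its mutation at $k$.
\begin{enumerate}
\item[(1)] The family $(\beta_{i\lambda})$ is noncrossing for $Q$. Each block $(\omega(\beta_{i\lambda},\beta_{j\nu}))_{\lambda,\nu}$ is nonnegative or nonpositive, and it is zero if $i=j$.
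\item[(2)] Mutating $(\beta_{i\lambda})$ once at each $(k,\lambda)$, in any order, produces lifts $(\beta'_{i\lambda})$ of the $\beta_i'$.
\item[(3)] The family $(\beta_i')$ is noncrossing.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) List the lifts according to an admissible order of $(\beta_i)$. Then (N1) holds, (N2) follows from Lemma~\ref{weights}, and (N3) follows from Lemma~\ref{uniform} and orthogonality within a lift. By \eqref{omega} and Lemma~\ref{uniform}, each $\omega(\beta_{i\lambda},\beta_{j\nu})$ is zero or has the sign of $\omega(\beta_i,\beta_j)$.

(2) Let $\eps$ be the sign of $\beta_k$. The block $(k,k)$ is zero, so mutation at $(k,\lambda)$ does not alter the rows and columns $(k,\nu)$ with $\nu\ne\lambda$. The composite therefore negates each $\beta_{k\lambda}$, and for $j\ne k$ it sends $\beta_{j\nu}$ to
\[
\beta_{j\nu}+\sum_\lambda[\eps\,\omega(\beta_{k\lambda},\beta_{j\nu})]_+\beta_{k\lambda}.
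\]
If $\beta_j$ is reflected in Lemma~\ref{rule}, the coefficients equal $-(\beta_{k\lambda},\beta_{j\nu})$, and this vector is $\hat t_{\beta_k}\beta_{j\nu}$. Otherwise the coefficients vanish.

(3) By (1), (2) and (Q1), the family $(\beta'_{i\lambda})$ is noncrossing for $Q$. Lemma~\ref{weights} then gives (N3) for $(\beta_i')$. Choose an admissible order of $(\beta'_{i\lambda})$, and order the $\beta'_i$ by the positions of the last members of their lifts. This order satisfies (N2).

Suppose that $i\ne j$ and $E(\beta'_i,\beta'_j)\ne0$. Let $\beta'_{i\lambda}$ be the last member of its lift. By \eqref{sums}, $E(\beta'_{i\lambda},\beta'_{j\nu})\ne0$ for some $\nu$. Triangularity places $\beta'_{j\nu}$ after $\beta'_{i\lambda}$, so $\beta'_j$ comes after $\beta'_i$. Since $F=E^T$ and $E(\beta,\beta)=1$ for every root, our ordering of $(\beta'_i)$ is triangular. Lemma~\ref{triangular} gives (N1).
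\end{proof}

\section{Noncrossing sets are connected by mutation}

By (Q1), the lift of a noncrossing set can be mutated to the simple roots of $Q$. However, the mutations need not come in complete blocks, so we need a separate argument for $W$.

\begin{lemma}\label{flip}
Let $(\beta_i)$ be a noncrossing family, and suppose that the $\beta_j$ with $j\in J$ all have the same sign. Then some sequence of mutations at indices in $J$ replaces each of these roots by its negative.
\end{lemma}

\begin{proof}
List $J$ in admissible order. By \eqref{omega} and (N3), $\omega(\beta_i,\beta_j)\ge0$ when $i$ precedes $j$ in $J$. If the roots are positive, mutate at them from last to first. If they are negative, mutate from first to last. By \eqref{linear}, each step negates one root and fixes the others indexed by $J$.
\end{proof}

\begin{lemma}\label{descent}
Let $(\beta_i)$ be a noncrossing family and $J\subseteq\{1,\dots,n\}$. By mutations at indices in $J$, the roots indexed by $J$ can be made all positive. They can also be made all negative.
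\end{lemma}

\begin{proof}
We induct on $|J|$, the case $|J|\le1$ being clear. Let $\mathcal K$ be the set of subfamilies $(\beta_j)_{j\in J}$ obtainable by mutations in $J$. By Lemma~\ref{flip}, it is enough to find a member of $\mathcal K$ whose roots all have one sign. Suppose there is none.

By Proposition~\ref{closed}, each member of $\mathcal K$ has a triangular ordering with the positive roots first. Lemma~\ref{triangular}(2) attaches to it roots $\delta_j$, $j\in J$, which we call its \emph{dual roots}. They do not depend on the triangular ordering. A mutation at $j\in J\setminus\{k\}$ preserves the span of the roots indexed by $J\setminus\{k\}$, and preserves $\beta_k$ modulo that span. So it does not change $\delta_k$.

Every dual root is positive. Indeed, by induction we can make the roots indexed by $J\setminus\{k\}$ negative without changing $\delta_k$. Then $\beta_k$ must be positive. It comes first, so $\delta_k=\beta_k$.

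There are only finitely many positive roots of bounded height, since in Lemma~\ref{weights} the vector $\beta_\lambda$ has nonnegative integer coordinates. We can therefore choose a dual root $\gamma=\delta_k$ of least height among all dual roots of all members of $\mathcal K$.

By induction, make the roots indexed by $J\setminus\{k\}$ positive, keeping $\delta_k=\gamma$. Then $\beta_k$ is negative. So the first root is $y=\beta_j$ for some $j\ne k$, and $y=\delta_j$ is a dual root. Now negate the roots indexed by $J\setminus\{k\}$, using Lemma~\ref{flip}. The root with index $k$ becomes positive, and hence equal to $\gamma$. Listing $\gamma$ first and the others in their previous order gives a triangular sequence beginning with $\gamma,-y$. Thus $x=-t_\gamma y$ is also a dual root.

We have $x+y=a\gamma$ with $a=(\gamma,y)$, so $x,\gamma,y$ are consecutive terms of a sequence as in Lemma~\ref{dihedral}. Let $h_l$, $l\in\ZZ$, be the heights of its terms, where $h_0$ is the height of $\gamma$. By minimality, $h_{\pm1}\ge h_0>0$, so $a\ge2$. The recurrence $h_{l-1}+h_{l+1}=ah_l$ now gives $h_0\le h_1\le h_2\le\cdots$ and $h_0\le h_{-1}\le h_{-2}\le\cdots$. All terms are therefore positive, contradicting Lemma~\ref{dihedral}.
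\end{proof}

\begin{proposition}\label{connected}
Every noncrossing set can be mutated to $\{\alpha_1,\dots,\alpha_n\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{descent}, we may assume that all its roots are positive. Let $C$ be the matrix with these roots as columns, in admissible order. Then $T=C^TEC$ is upper unitriangular, and its off-diagonal entries are $\le0$ by (N3). Hence $T^{-1}\ge I$ entrywise, and
\[
E^{-1}=CT^{-1}C^T\ge CC^T\ge0 .
\]
Since $E^{-1}$ is upper triangular, the symmetric matrix $CC^T$ is diagonal. So no column of $C$ has two nonzero entries, and the columns are the simple roots.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first recall the obstruction in rank two, which is due to Akagi and Chen \cite{AC1}.

\begin{lemma}\label{ranktwo}
A sign-coherent real sign-skew-symmetric matrix is of Coxeter type.
\end{lemma}

\begin{proof}
Mutating at two indices only, we may assume $n=2$. Conjugating both halves of the matrix by a positive diagonal matrix commutes with mutation. So a counterexample can be taken to have $b_{12}=-b_{21}=2\cos\theta$, with $0<\theta<\pi/2$ and $\pi/\theta\notin\ZZ$. Put
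\[
\gamma_k=\frac{\sin((k+1)\theta)\,\alpha_1+\sin(k\theta)\,\alpha_2}{\sin\theta}.
\]
Mutate alternately at $1,2,1,\dots$. By induction, if $\gamma_0,\dots,\gamma_{k-1}$ are positive, then the $c$-vectors after $k$ steps are $\gamma_k$ and $-\gamma_{k-1}$. This applies to $k=\lfloor\pi/\theta\rfloor$, for which the coordinates of $\gamma_k$ have opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{rigid}]
Assume (b). By Lemma~\ref{rays}, conditions (N1)--(N3) and the rule of Lemma~\ref{rule} are statements about rays which depend only on $(m_{ij})$. So Propositions~\ref{closed}(3) and~\ref{connected} pass from the standard matrix to $B^0$, the latter up to scaling.

The initial matrix is the extended matrix of $(\alpha_i)$. By Lemma~\ref{rule} and induction along $\Tree$, each $C^v$ is noncrossing, and the matrix at $v$ is the extended matrix of $(c_i^v)$. Conversely, mutation is an involution, so Proposition~\ref{connected} shows that every noncrossing set is some $C^v$ up to scaling. In the integral and skew-symmetric cases, Lemma~\ref{rays}(3) removes the scaling. The rays of the $c_i^v$ depend only on $(m_{ij})$. Together with \eqref{omega} and Lemma~\ref{rays}(2), this gives Corollary~\ref{rigid}.

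Assume (a). By (N2) and Lemma~\ref{ranktwo}, $B^0$ is of Coxeter type. Noncrossing sets depend only on $A$, so Lemma~\ref{triangular} applies to them, with $E$ the upper unitriangular matrix which agrees with $A$ above the diagonal. After one mutation at $k$, the $c$-vectors are $-\alpha_k$ and the positive vectors $\alpha_j+[b_{kj}]_+\alpha_k$, $j\neq k$. The negative one must come last, so $E(\alpha_k^\vee,\alpha_j+[b_{kj}]_+\alpha_k)=0$. For $k<j$ this says $[b_{kj}]_+=|b_{kj}|$, which gives (b).
\end{proof}

\section{Proof of Theorem~\ref{coherent}}

Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{ranktwo}. Assume (a), and index $B^0$ so that $b_{ij}\ge0$ for $i<j$. By Theorem~\ref{main}, all mutations of $B^0$ are sign-skew-symmetric. It remains to study the following procedure: perform some mutations, attach an identity matrix, and perform further mutations. Fix such a procedure, with $q$ mutations in total.

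\begin{lemma}\label{blocks}
Apply this procedure to the quiver of an unfolding of a standard matrix, replacing mutation at $k$ by the mutations at all $(k,\lambda)$. At every stage, each $\Lambda\times\Lambda$ block is nonnegative or nonpositive, and for each $j$ the $c$-vectors indexed by $\{j\}\times\Lambda$ have a common sign. Each mutation step is given by \eqref{mut} with blocks in place of entries.
\end{lemma}

\begin{proof}
For the top half, the assertion on signs is Proposition~\ref{closed}, which also shows that the diagonal blocks vanish. This vanishing gives the block form of \eqref{mut}, with $[\ ]_+$ applied entrywise.

For the bottom half we use induction. The initial blocks, and those of the identity matrix, lie in the ring of matrices having $d^T$ as a left eigenvector. As long as the lemma holds, $[X]_+$ is $X$ or $0$ for each block $X$, so the blocks after the next step also lie in this ring. Consider the $c$-vector with index $(j,\nu)$, and add its entries, giving the entry $(i,\lambda)$ weight $d_\lambda$. The result is $d_\nu$ times a number independent of $\nu$. By (Q4), the $c$-vector is positive or negative, and so it has the sign of that number.
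\end{proof}

The matrix $B^0$ itself need not be standard, so we pass through a ring of formal parameters. Define polynomials by $U_0=1$, $U_1=x$ and $U_{k+1}=xU_k-U_{k-1}$. Let
\[
\R=\ZZ[x_{ij},z_{ij}^{\pm1}: i<j]\big/\big(U_{m_{ij}-1}(x_{ij}): m_{ij}<\infty\big).
\]
It has a basis consisting of the products $\prod U_{k_{ij}}(x_{ij})z_{ij}^{l_{ij}}$ with $0\le k_{ij}<m_{ij}-1$ and $l_{ij}\in\ZZ$. For $r\in\R$, put $[r]_+=r$ if all coefficients of $r$ are $\ge0$, and $[r]_+=0$ if all are $\le0$. Otherwise $[r]_+$ is undefined. Let $\mathbf B$ be the matrix over $\R$ with zero diagonal and with entries $x_{ij}z_{ij}$ and $-x_{ij}z_{ij}^{-1}$ in positions $(i,j)$ and $(j,i)$, for $i<j$.

Define $\varphi:\R\to\RR$ by $x_{ij}\mapsto\sqrt{|b_{ij}b_{ji}|}$ and $z_{ij}\mapsto\sqrt{|b_{ij}/b_{ji}|}$, with $z_{ij}\mapsto1$ if $b_{ij}=0$. We have $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$, and $U_k(x)>0$ for $x\ge2$. So $\varphi$ is well defined and is positive on every basis element. It therefore commutes with $[\ ]_+$ wherever that is defined. Also $\varphi(\mathbf B)=B^0$. It now suffices to prove that our procedure is defined on $\mathbf B$, and that each resulting bottom column is nonzero with all its coefficients $\ge0$ or all $\le0$.

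Each mutation at most doubles degrees. So, as long as the procedure is defined, the entries involve only basis elements with $k_{ij},|l_{ij}|\le2^q$. Take $M=2^{q+1}+2$. Let $\R_M$ be the quotient of $\R$ by the relations $z_{ij}^M=1$ for all $i<j$, and $U_{M-1}(x_{ij})=0$ when $m_{ij}=\infty$. It has a finite basis $\Lambda$ of the same form. The basis elements of $\R$ with $k_{ij},|l_{ij}|\le2^q$ map to distinct elements of $\Lambda$.

Let $\psi(r)$ be the matrix of multiplication by $r$ on $\R_M$. Then $\psi(x_{ij})$ is the adjacency matrix of a path in one coordinate of $\Lambda$, and $\psi(z_{ij})$ is a cyclic shift in another. Thus $N_{ij}=\psi(x_{ij}z_{ij})$ has transpose $\psi(x_{ij}z_{ij}^{-1})$. These matrices unfold the standard matrix in which each label $\infty$ is replaced by $M$: take $d$ to be the product of sines from Example~\ref{paths}, constant in the cyclic coordinates. The matrix of the resulting quiver is $\psi(\mathbf B)$.

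If $r$ obeys the degree bound, the column of $\psi(r)$ indexed by $1\in\Lambda$ lists the coefficients of $r$. So if $\psi(r)$ is nonnegative or nonpositive, then $[\pm r]_+$ is defined and $\psi([\pm r]_+)=[\pm\psi(r)]_+$. By Lemma~\ref{blocks} and induction, every step of the procedure is defined over $\R$, and $\psi$ carries it to the corresponding step for the quiver. The same lemma gives the required property of the bottom columns. \qed

\section{Recognizing mutation-acyclic matrices}\label{algsec}

All exchange matrices in this section are integral. Any square matrix $B$ with zero diagonal is uniquely of the form $F_B-E_B$, with $E_B$ upper and $F_B$ lower unitriangular. Put $c_B=-E_B^{-1}F_B$.

Let $B^0$ be sign-skew-symmetric with $b_{ij}\ge0$ for $i<j$. A \emph{realization} of $B$ is a sequence of roots $\beta_1,\dots,\beta_n$ for $B^0$ such that
\[
(E(\beta_i^\vee,\beta_j))=E_B,\qquad (F(\beta_i^\vee,\beta_j))=F_B .
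\]
By Lemma~\ref{triangular}, it satisfies (N1), and $c_B$ is the matrix of $c$ in the basis $(\beta_j)$. Theorem~\ref{main} gives the following test.

\begin{lemma}\label{realize}
$B$ is mutation equivalent to $B^0$ if and only if some reindexing of $B$ has a realization satisfying (N2) and (N3). \qed
\end{lemma}

We will show that, up to powers of $c$, all realizations lie in a computable finite set. The real numbers occurring below are algebraic, so the calculations can be done exactly.

\subsection{Two eigenvectors of the Coxeter element}

In this subsection and the next, $A$ is indecomposable and of indefinite type. By \cite[Theorem 4.3]{Kac}, there is a strictly positive vector $u$ with $Au$ strictly negative, and no positive vector is killed by $A$. The same holds for $A^T$.

Put $\delta_i=s_1\cdots s_{i-1}\alpha_i$. These are the positive roots made negative by $c^{-1}$. By Lemma~\ref{triangular}(2), they are the columns of $E^{-1}$. Let $\rho_+$ and $\rho_-$ be the largest and smallest absolute values of eigenvalues of $c$ on $V$.

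\begin{lemma}\label{spectral}
We have $\rho_-<1<\rho_+$, and both numbers are simple eigenvalues of $c$. Let $f_\pm$ be nonzero linear forms on $V$ with $f_\pm\circ c=\rho_\pm f_\pm$. Then $f_\pm(\delta_i)\ne0$ for all $i$. For each $H$, the set of roots $\beta$ with $|f_+(\beta)|\le H$ and $|f_-(\beta)|\le H$ is finite and computable.
\end{lemma}

\begin{proof}
Let $Z=\{z\in V: wz\ge0\text{ for all }w\in W\}$. This is a closed, convex, $W$-stable cone containing no line. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ we have
\[
wz-z=-\sum_k(\alpha_{i_k}^\vee,z)\,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.
\]
So $Z$ contains every $z\ge0$ with $Az\le0$, and hence a neighbourhood of $u$.

A linear map preserving a closed convex cone with nonempty interior and no lines has an eigenvector in that cone for its spectral radius \cite{Bir}. Apply this to $c^{\pm1}$, acting on $Z$ and on its dual cone. We obtain nonzero $y_\pm\in Z$ with $cy_\pm=\rho_\pm y_\pm$, and nonzero forms $f_\pm$, nonnegative on $Z$, with $f_\pm\circ c=\rho_\pm f_\pm$. Since $I-c=E^{-1}A$ and $Ay_\pm\ne0$, we have $\rho_\pm\ne1$. As $|\det c|=1$, it follows that $\rho_-<1<\rho_+$.

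The equation $cy=\rho y$ is equivalent to $(L+\rho R)y=(1+\rho)y$. The matrix $L+\rho_\pm R$ is nonnegative and irreducible, and $y_\pm\ge0$. By the Perron--Frobenius theorem, its left and right eigenspaces for $1+\rho_\pm$ are lines spanned by strictly positive vectors. Write $f_\pm=\eta_\pm^TE$. Then $\eta_\pm^T(F+\rho_\pm E)=0$, so $\eta_\pm$ is strictly positive or strictly negative. Moreover $\eta_\pm^TAu=(1-\rho_\pm)f_\pm(u)$. Since $f_\pm(u)\ge0$, the vector $\eta_+$ is positive and $\eta_-$ is negative. In other words,
\begin{equation}\label{opposite}
f_+(\delta_i)>0>f_-(\delta_i)\qquad\text{for all }i.
\end{equation}

We claim that
\begin{equation}\label{nokernel}
Z\cap\ker f_+\cap\ker f_-=\{0\}.
\end{equation}
For $z$ in this set we have $t_{\delta_i}z\in Z$, so $0\le f_\pm(t_{\delta_i}z)=-(\delta_i^\vee,z)f_\pm(\delta_i)$. By \eqref{opposite}, $(\delta_i^\vee,z)=0$. The $\delta_i^\vee$ form a basis of $V^\vee$, so $Az=0$, and therefore $z=0$.

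As $\rho_+\ne\rho_-$, we have $f_\mp(y_\pm)=0$. So \eqref{nokernel} gives $f_\pm(y_\pm)\ne0$. The eigenspaces are lines, so this shows that $\rho_\pm$ are simple eigenvalues. In particular, the forms $f_\pm$ are unique up to scalars.

Let $\Sigma_K$ be the compact set of vectors $z$ of height $1$ with $wz\ge0$ whenever $\ell(w)\le K$. These sets decrease, and their intersection lies in $Z$. By \eqref{nokernel} and compactness, $|f_+|+|f_-|\ge1/K$ on $\Sigma_K$ for all large $K$. For each $K$ this is a decidable question about linear inequalities, so we can find such a $K$.

A positive root with $|f_\pm(\beta)|\le H$ is now either made negative by an element of length at most $K$, or has height at most $2HK$. Roots of the first kind can be listed from reduced words. Roots of bounded height can also be listed, together with their coroots. Indeed, if $\beta$ is positive and not simple, then $(\beta^\vee,\beta)=2$ gives $(\alpha_i^\vee,\beta)>0$ for some $i$, and $s_i\beta$ is a positive root of smaller integer height.
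\end{proof}

\subsection{A finite search}

\begin{proposition}\label{search}
Given $B$, one can decide whether it has a realization satisfying (N2) and (N3).
\end{proposition}

\begin{proof}
Lemma~\ref{triangular} gives $E(\xi,cz)=-F(\xi,z)$. Applied to $-(B^0)^T$, which interchanges roots and coroots, it gives $F(c\xi,z)=-E(\xi,z)$. So $c$ preserves $E$ and $F$, and permutes the realizations of $B$. It also follows that the eigenvalues of $c$ on $V^\vee$ are the inverses of those on $V$.

Choose eigenvectors $y_\pm$ for $\rho_\pm$ with $f_\pm(y_\pm)=1$, and put $g_\pm(\xi)=E(\xi,y_\pm)$. Then $g_\pm\circ c=\rho_\pm^{-1}g_\pm$. By Lemma~\ref{spectral} for $-(B^0)^T$, any bound on $|g_+|$ and $|g_-|$ defines a computable finite set of coroots.

If $\rho_+$ or $\rho_-$ is not a simple eigenvalue of $c_B$, there is no realization. Otherwise, let $\Pi_\pm$ be the corresponding spectral projections of $c_B$. Choose $H\ge\rho_+$ bounding the absolute values of the entries of both matrices $E_B\Pi_\pm$. For any realization $(\beta_j)$, the matrix $\Pi_\pm$ represents $z\mapsto f_\pm(z)y_\pm$ in the basis $(\beta_j)$. Hence
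\begin{equation}\label{product}
|g_\pm(\beta_i^\vee)\,f_\pm(\beta_j)|=|(E_B\Pi_\pm)_{ij}|\le H\qquad\text{for all }i,j.
\end{equation}

After applying a power of $c$, we may assume that $1\le\max_j|f_+(\beta_j)|\le\rho_+$. Then $|f_+(\beta_j)|\le H$ for all $j$, and \eqref{product} gives $|g_+(\beta_i^\vee)|\le H$ for all $i$. If $\max_j|f_-(\beta_j)|\le1$, then $|f_+|$ and $|f_-|$ are bounded by $H$ on all the $\beta_j$. If not, then by \eqref{product} both $|g_+|$ and $|g_-|$ are bounded by $H$ on all the $\beta_i^\vee$. In either case the $\beta_j$ lie in a computable finite set. We can therefore compute a finite list of realizations which meets every orbit of $c$.

It remains to decide, for each $(\beta_j)$ on the list, whether some $(c^k\beta_j)$ satisfies (N2) and (N3). The pairings do not depend on $k$, so only the signs of the $c^k\beta_j$ matter. If $c^k\beta_j$ and $c^{k-1}\beta_j$ have opposite signs, then $c^k\beta_j=\pm\delta_i$ for some $i$, and so
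\[
\rho_+^k\,|f_+(\beta_j)|=|f_+(\delta_i)|\ne0 .
\]
We can thus compute $K$ such that the signs are constant for $k\ge K$ and constant for $k\le-K$. It suffices to test $|k|\le K$.
\end{proof}

\subsection{Proofs of Theorem~\ref{decide} and Corollary~\ref{anyseed}}

\begin{proof}[Proof of Theorem~\ref{decide}]
By Theorem~\ref{main}, the answer is empty unless $B$ is sign-skew-symmetric. Suppose $B$ is mutation equivalent to $B^0=(b_{ij})$, where $b_{ij}\ge0$ for $i<j$. By Lemma~\ref{realize}, $\tr c=\tr c_{B'}$ for some reindexing $B'$ of $B$. On the other hand, $c=(I+R+R^2+\cdots)(L-I)$, so
\[
n+\tr c=\sum_{k\ge1}\tr(R^kL)\ \ge\ \tr(RL)=\sum_{i<j}|b_{ij}b_{ji}| .
\]
This leaves a computable finite set of candidates $B^0$. We must decide, for each, whether it is mutation equivalent to $B$.

Mutation preserves block-diagonal decompositions. By trying all ways of matching the indecomposable blocks of $B$ and $B^0$, we reduce to the case in which $A$ is indecomposable. If $A$ is of indefinite type, apply Lemma~\ref{realize} and Proposition~\ref{search}.

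Otherwise $A$ is of finite or affine type, so it is symmetrizable with positive semidefinite symmetrization \cite[Chapter 4]{Kac}. The Cauchy--Schwarz inequality gives $(\beta^\vee,\gamma)(\gamma^\vee,\beta)\le4$ for all roots. By Theorem~\ref{main} and \eqref{omega}, every entry of every $B^v$ then has absolute value at most $4$. The mutation class of $B^0$ is finite, and we enumerate it.

Finally, two matrices of which one is mutation-acyclic are mutation equivalent exactly when the sets computed for them coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{anyseed}]
By exhaustive search, find mutations taking $B$ to an acyclic matrix $B^0$. Let $D$ be a positive diagonal matrix with $DB$ skew-symmetric. We use two results of \cite{NZ}, which hold unconditionally by \cite{GHKK}. First, the matrices $C$ and $G$ of $c$-vectors and $g$-vectors at a vertex determine each other through $G^TDC=D$. Second, mutating the initial seed transforms all $g$-vectors by one explicit piecewise linear bijection of $\RR^n$.

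Given a candidate $C$, compute $G$, transport its columns along our mutations, and convert the result back to a matrix $C'$. Reject $C$ if a singular or non-integral matrix arises. Otherwise $C$ occurs for $B$ exactly when $C'$ occurs for $B^0$. By Theorem~\ref{main}, this happens exactly when the columns of $C'$ form a noncrossing set. This is a finite check, since roots of bounded height can be listed.
\end{proof}

\begin{thebibliography}{GHKK}
\small
\bibitem[AL]{AL} D. Ahmad and F. Li, Sign-coherence of $c$-vectors and maximal green sequences for acyclic sign-skew-symmetric matrices, \texttt{arXiv:2004.04390}.
\bibitem[AC1]{AC1} R. Akagi and Z. Chen, Real $C$-, $G$-structures and sign-coherence of cluster algebras, \texttt{arXiv:2509.06486}.
\bibitem[AC2]{AC2} R. Akagi and Z. Chen, Sign-coherence and tropical sign pattern for rank 3 real cluster-cyclic exchange matrices, \texttt{arXiv:2509.07454}.
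\bibitem[AY]{AY} R. Akagi and T. Yurikusa, Finiteness and completeness of $g$-fans for real-weighted quivers, \texttt{arXiv:2611.31946}.
\bibitem[AHJL]{AHJL} K. T. K. Armstrong-Williams, E. Hirst, B. Jackson, and K.-H. Lee, Mutation-acyclicity in rank four is decidable but not semialgebraic, \texttt{arXiv:2610.36179}.
\bibitem[ABBS]{ABBS} I. Assem, M. Blais, T. Br\"ustle, and A. Samson, Mutation classes of skew-symmetric $3\times3$-matrices, \emph{Comm. Algebra} \textbf{36} (2008).
\bibitem[BBH]{BBH} A. Beineke, T. Br\"ustle, and L. Hille, Cluster-cyclic quivers with three vertices and the Markov equation, \emph{Algebr. Represent. Theory} \textbf{14} (2011).
\bibitem[Bir]{Bir} G. Birkhoff, Linear transformations with invariant cones, \emph{Amer. Math. Monthly} \textbf{74} (1967).
\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, and A. Zelevinsky, Quivers with potentials and their representations II, \emph{J. Amer. Math. Soc.} \textbf{23} (2010).
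\bibitem[DT]{DT} D. D. Duffield and P. Tumarkin, Categorifications of non-integer quivers: types $H_4$, $H_3$ and $I_2(2n+1)$, \texttt{arXiv:2204.12752}; type $I_2(2n)$, \texttt{arXiv:2302.06988}.
\bibitem[EH]{EH} B. Elias and E. Heng, Coxeter embeddings are injective, preprint, 2024.
\bibitem[GHJ]{GHJ} F. Goodman, P. de la Harpe, and V. Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, Canonical bases for cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{31} (2018).
\bibitem[HR]{HR} D. Happel and C. M. Ringel, Tilted algebras, \emph{Trans. Amer. Math. Soc.} \textbf{274} (1982).
\bibitem[How]{How} R. B. Howlett, Coxeter groups and $M$-matrices, \emph{Bull. London Math. Soc.} \textbf{14} (1982).
\bibitem[HL]{HL} M. Huang and F. Li, Unfolding of acyclic sign-skew-symmetric cluster algebras and applications to positivity and $F$-polynomials, \emph{Adv. Math.} \textbf{340} (2018).
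\bibitem[Hub]{Hub} A. Hubery, The cluster complex of an hereditary Artin algebra, \emph{Algebr. Represent. Theory} \textbf{14} (2011).
\bibitem[IS]{IS} K. Igusa and R. Schiffler, Exceptional sequences and clusters, \emph{J. Algebra} \textbf{323} (2010).
\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[Kra]{Kra} D. Krammer, The conjugacy problem for Coxeter groups, \emph{Groups Geom. Dyn.} \textbf{3} (2009).
\bibitem[Liu]{Liu} S. Liu, On the properties of acyclic sign-skew-symmetric cluster algebras, \texttt{arXiv:2305.00634}.
\bibitem[Lus]{Lus} G. Lusztig, Some examples of square integrable representations of semisimple $p$-adic groups, \emph{Trans. Amer. Math. Soc.} \textbf{277} (1983).
\bibitem[M\"uh]{Muh} B. M\"uhlherr, Coxeter groups in Coxeter groups, in \emph{Finite geometry and combinatorics (Deinze, 1992)}, Cambridge University Press, 1993.
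\bibitem[NZ]{NZ} T. Nakanishi and A. Zelevinsky, On tropical dualities in cluster algebras, \emph{Contemp. Math.} \textbf{565} (2012).
\bibitem[Nev]{Nev} S. Neville, Mutation-acyclic quivers are totally proper, \texttt{arXiv:2409.17832}.
\bibitem[PT]{PT} J. A. de la Pe\~na and M. Takane, Spectral properties of Coxeter transformations and applications, \emph{Arch. Math.} \textbf{55} (1990).
\bibitem[RS]{RS} N. Reading and D. Speyer, Combinatorial frameworks for cluster algebras, \texttt{arXiv:1111.2652}.
\bibitem[Ri1]{Ri1} C. M. Ringel, The braid group action on the set of exceptional sequences of a hereditary Artin algebra, \emph{Contemp. Math.} \textbf{171} (1994).
\bibitem[Ri2]{Ri2} C. M. Ringel, The spectral radius of the Coxeter transformations for a generalized Cartan matrix, \emph{Math. Ann.} \textbf{300} (1994).
\bibitem[ST]{ST} D. Speyer and H. Thomas, Acyclic cluster algebras revisited, in \emph{Algebras, quivers and representations}, Abel Symp. 8, Springer, 2013; \texttt{arXiv:1203.0277}.
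\bibitem[Weg]{Weg} P. Wegener, Prefixes of Coxeter elements are Coxeter elements of the reflection subgroups they generate, \texttt{arXiv:2610.19755}.
\end{thebibliography}

\end{document}
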